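\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\Wc}{\mathcal W}\newcommand{\HH}{\mathscr H}
\newcommand{\dd}{\mathsf d}\newcommand{\gir}{\mathsf g}\newcommand{\mm}{\mathsf m}
\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}{\smallskip\noindent$\bullet$\quad}

\title[Dirac damping on networks]{Sharp decay for the wave equation with Dirac damping on networks with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
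We study the wave equation on a finite simple metric graph with Dirac damping at some of its vertices. For almost all edge lengths, the energy of smooth solutions decays like $t^{-\dd}$ and not faster, up to logarithmic factors. The integer $\dd$ is computed explicitly from the graph and the position of the dampers. It also governs the spectrum: the eigenvalues within distance $\e$ of the imaginary axis have density $\e^{\dd/2}$, again up to a logarithmic factor. As an application, we determine the exponent in the power law for topological resonances of quantum graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{wave}
\psi_{tt}-\sum_{v\in D}\alpha_v\delta_v\psi_t-\psi_{xx}=0
\end{equation}
on a finite network of strings. Here $D$ is a set of vertices, $\delta_v$ is the Dirac mass at $v$, and the couplings $\alpha_v$ are complex numbers with negative real part.

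For a single string, the model goes back to Bamberger, Rauch and Taylor \cite{BRT}. The decay of the energy then depends on the arithmetic of the damped point, and is essentially $1/t$ for almost every position \cite{JTZ,AHT}. Krej\v{c}i\v{r}\'{i}k and Royer \cite{KR} brought complex Dirac dampings to graphs, and described the spectrum and the evolution on a non-compact star. Compact stars are studied in \cite{Ku}; see also \cite{RR}.

On a general network, the basic question is how fast the energy decays. The decay is exponential on trees with at most one undamped end (see \cite{Sch,DZ}). Polynomial rates are known for stars and for some trees under Diophantine conditions \cite{AJ,AJK,DZ}. On arbitrary networks, Valein and Zuazua \cite{VZ} deduce decay rates from weighted observability inequalities. Their weights, however, are governed by the size of the eigenfunctions at the damper, which is unknown in general. To our knowledge, no sharp rate was available for general graphs with cycles, even with one damper.

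The same difficulty appears in scattering theory. Gnutzmann, Schanz and Smilansky \cite{GSS} discovered that cycles produce very narrow resonances, which they called topological. They gave heuristic and numerical evidence for a power law with an exponent depending on the topology of the graph. Colin de Verdi\`ere and Truc \cite{CT} proved a lower bound on the density of these resonances. Their exponent is defined through the dimension of a semi-algebraic set, and they estimated it in terms of the girth. The matching upper bound and the value of the exponent were left open.

Our objective is to answer both questions. Call \emph{circuit} a cycle or a path between two undamped ends. The answer is the integer
\[
\dd=\min_{C\text{ circuit}}\ \min\bigl\{\,|C|-1,\ \text{maximal number of disjoint paths from $C$ to $D$}\,\bigr\},
\]
where $|C|$ is the number of edges. For almost all lengths the energy decays like $t^{-\dd}$, and the eigenvalues or resonances of width at most $\e$ have density $\e^{\dd/2}$. Both statements hold up to logarithmic factors, whose optimal powers we do not determine. Graphs with multiple edges are not treated.

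As in \cite{BG,CT}, we work on the torus of edge phases. The main task is to bound the volume of the set of phases for which an almost undamped mode exists. Counting dimensions is not enough for this, because the equations degenerate and the amplitudes of a mode can have many different orders of magnitude. We bound the volume by an integral of a product of kernels, one for each vertex. This integral is estimated by composing the kernels as operators, in an order adapted to the amplitudes. The argument refines Finner's inequality \cite{Fi}, and the order is a variant of the $st$-numbering of graph theory \cite{LEC}.

The paper is organised as follows. Section~\ref{S2} contains the model and the main results. Section~\ref{S3} reduces them to a theorem on the torus, whose two halves are proved in Sections~\ref{S4} and~\ref{S5}. We deduce the spectral results in Section~\ref{S6} and the decay in Section~\ref{S7}. Section~\ref{S8} gives the application to resonances.

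\section{Our model and main results}\label{S2}

\subsection{The damped wave equation and the wave operator}
Let $G=(V,E)$ be a finite connected graph without loops or multiple edges. Lengths $\ell=(\ell_e)\in\,]0,\infty[^E$ turn it into a metric graph $\Gamma$. We fix a non-empty set $D\subset V$ of \emph{damped} vertices and couplings with $\Re\alpha_v<0$ for $v\in D$. We set $\alpha_v=0$ for $v\notin D$.

An undamped vertex of degree one is an \emph{end}, and carries a Dirichlet or a Neumann condition. All other vertices are \emph{inner}. An undamped vertex of degree two has no effect on \eqref{wave}, and we assume that there is none.

Let $H^1(\Gamma)$ be the space of continuous functions which are $H^1$ on each edge and vanish at the Dirichlet ends. We write $\tilde H^1(\Gamma)$ for this space with the norm $\|u'\|_{L^2}$, taken modulo constants if there is no Dirichlet end. In $\HH=\tilde H^1(\Gamma)\times L^2(\Gamma)$ we define
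\[
\Wc(u,w)=(w,u'').
\]
The domain consists of the pairs such that $u$ is $H^2$ on each edge, $w\in H^1(\Gamma)$, and
\begin{equation}\label{vertex}
\sum_{h\ni v}\partial_hu+\alpha_vw(v)=0
\end{equation}
at every vertex other than a Dirichlet end. The sum is over the half-edges $h$ at $v$, and $\partial_h$ is the derivative at $v$ in the direction of the edge. The solutions of \eqref{wave} are given by $(\psi,\psi_t)=e^{t\Wc}U$, and their energy is $\|e^{t\Wc}U\|_\HH^2$.

\subsection{The exponent of a network}
A \emph{circuit} is a cycle, or a simple path joining two distinct ends. We assume that $G$ has a circuit, since otherwise we are in the known case of exponential decay.

Let $\gir$ be the least number of edges of a circuit. For a circuit $C$, let $\mm(C)$ be the maximal number of vertex-disjoint paths from $C$ to $D$, paths of length zero being allowed. We set
\begin{equation}\label{d}
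\mm=\min_C\mm(C),\qquad \dd=\min(\gir-1,\mm)\geq1 .
\end{equation}

For instance, one damper always gives $\dd=1$, whatever the size of the network. A string with $n$ interior dampers has $\dd=n$. A $3$-connected graph with at most three dampers has $\dd=\min(\gir-1,|D|)$. If every vertex is damped, then $\dd=\gir-1$.

\subsection{Spectral properties of the wave operator}
The spectrum of $\Wc$ is discrete. Let $N(K,\e)$ be the number of eigenvalues $z$ with $|\Im z|\leq K$ and $\Re z\geq-\e$, counted as zeros of the secular determinant \eqref{secular}.

\begin{theorem}\label{T1}
Assume that the lengths are rationally independent. There is $C>0$ such that, for $0<\e\leq1/C$,
\[
C^{-1}\e^{\dd/2}\leq\liminf_{K\to\infty}\frac{N(K,\e)}K\leq\limsup_{K\to\infty}\frac{N(K,\e)}K\leq\e^{\dd/2}|\log\e|^C .
\]
\end{theorem}

The next result says how quickly the spectrum approaches the imaginary axis.

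\begin{theorem}\label{T2}
For almost every $\ell\in\,]0,\infty[^E$ there is $C>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The imaginary axis lies in the resolvent set, and for real $|k|\geq2$
\[
\|(\Wc-ik)^{-1}\|\leq C|k|^{2/\dd}(\log|k|)^C .
\]
\item There are eigenvalues $z_n$ with $|z_n|\to\infty$ and $|\Re z_n|\leq C\bigl((\log|z_n|)^2/|z_n|\bigr)^{2/\dd}$.
\end{enumerate}
\end{theorem}

\subsection{The damped wave equation}
The worst decay for data in the domain of $\Wc$ is measured by
\[
\mathcal E(t)=\sup\bigl\{\|e^{t\Wc}U\|_\HH^2:\ \|\Wc U\|_\HH\leq1\bigr\}.
\]

\begin{theorem}\label{T3}
For almost every $\ell\in\,]0,\infty[^E$ there is $C>0$ such that
\[
\mathcal E(t)\leq C\,t^{-\dd}(\log t)^C\quad(t\geq2),\qquad\text{and}\qquad\limsup_{t\to\infty}\,t^{\dd}(\log t)^4\,\mathcal E(t)>0 .
\]
\end{theorem}

The exponent does not depend on the values of the couplings. In particular, the critical values $\alpha_v=-\deg v$ of \cite{KR,Ku} are allowed.

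\section{General properties of the wave operator}\label{S3}

\subsection{The secular determinant}
For $U=(u,w)$ in the domain, integration by parts gives
\begin{equation}\label{diss}
\Re\langle\Wc U,U\rangle=\sum_{v\in D}\Re\alpha_v\,|w(v)|^2\leq0 .
\end{equation}
The equation $\Wc U=F$ determines $w$, and then $u$ through a Poisson problem. If there is no Dirichlet end, the free constant in $w$ is fixed by the solvability condition of this problem, because $\sum\alpha_v\neq0$. Hence $\Wc$ has a compact inverse and generates a contraction semigroup.

Let $z\neq0$. Near each half-edge $h$, write a solution of $u''=z^2u$ as $a_he^{-zs}+b_he^{zs}$, where $s$ is the distance to the vertex. With $w=zu$, the vertex conditions read $a=\sigma_vb$. Here $\sigma_v=-1$ at a Dirichlet end, and otherwise
\[
(\sigma_v)_{hh'}=\frac2{\deg v-\alpha_v}-\delta_{hh'} .
\]
Each $\sigma_v$ is a contraction. For the two halves $h,h'$ of an edge $e$ we have $b_{h'}=e^{-z\ell_e}a_h$.

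Let $\mathcal S$ be the product of $\bigoplus\sigma_v$ with the exchange of the two halves of each edge. Let $\T=\R/2\pi\mathbb Z$, and let $x\in\T^E$ and $\ell$ act diagonally on the half-edges. We set
\begin{equation}\label{secular}
\Delta(x,\zeta)=\det\bigl(I-\mathcal Se^{-ix-\zeta\ell}\bigr).
\end{equation}
For real $k$, a number $z=ik+\zeta\neq0$ is an eigenvalue if and only if $\Delta(k\ell,\zeta)=0$. The function $\Delta$ is bounded for bounded $\zeta$, and $|\Delta(x,1)|\geq c>0$. By Jensen's formula, the number of eigenvalues in a unit disc centred on $i\R$ is bounded.

\subsection{Almost undamped modes}
A \emph{field} for $x\in\T^E$ is a family of vectors $\xi_h=(u_h,p_h)\in\R^2$, indexed by the half-edges, such that on each edge $e=\{h,h'\}$
\begin{equation}\label{field}
\xi_h=r_e(\cos\theta_h,\sin\theta_h),\qquad\xi_{h'}=r_e(\cos\theta_{h'},\sin\theta_{h'}),\qquad\theta_h+\theta_{h'}=x_e .
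\end{equation}
These are the Cauchy data of solutions of $u''+u=0$ on edges of length $x_e$. The fields form a vector space of dimension $2|E|$, with norm $|\xi|=\max r_e$. We call $u_h$ the \emph{value} and $p_h$ the \emph{flux}.

For each vertex we define a subspace $L_v$ of the data $\xi_v=(\xi_h)_{h\ni v}$:
\begin{itemize}
\item at a Dirichlet end, $u_h=0$;
\item at any other undamped vertex, the $u_h$ are equal and $\sum p_h=0$;
\item at a damped vertex, the $u_h$ vanish and $\sum p_h=0$.
\end{itemize}
The function
\[
\kappa(x)=\min_{|\xi|=1}\ \max_{v}\ \dist(\xi_v,L_v)
\]
is even and Lipschitz. A \emph{null field} is a non-zero field with $\xi_v\in L_v$ for all $v$. Such a field exists if and only if $\kappa(x)=0$.

\begin{proposition}\label{P1}
There is $C>0$ such that $\kappa(k\ell)^2\|U\|\leq C\|(\Wc-ik)U\|$ for all $k\in\R$ and all $U$ in the domain of $\Wc$.
\end{proposition}

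\begin{proof}
Let $U=(u,w)$, $F=(f_1,f_2)=(\Wc-ik)U$ and $p=iu'$. On each edge,
\[
w'=kp+f_1',\qquad p'=-kw+if_2 .
\]
So the boundary values of $(w,p)$ differ by $O(\|F\|)$ from a complex field $\xi$ for $x=k\ell$, and $\|U\|\leq C(|\xi|+\|F\|)$. By \eqref{diss} we have $|w(v)|^2\leq C\|F\|\|U\|$ for $v\in D$. Applying the definition of $\kappa$ to the real and imaginary parts of $\xi$, and using \eqref{vertex}, we get
\[
\kappa(k\ell)\|U\|\leq C\|F\|+C(\|F\|\|U\|)^{1/2}.
\]
Since $\kappa$ is bounded, the claim follows.
\end{proof}

The converse statement is a perturbation argument, in the spirit of \cite{CT}.

\begin{proposition}\label{P2}
Let $Z\subset\{\kappa=0\}$ be a compact set on which $\dim\ker(I-\mathcal Se^{-ix})$ is constant. There is $C>0$ such that, if $\delta$ is small, $k\geq1$ and $\dist(k\ell,Z)\leq\delta$, then $\Wc$ has an eigenvalue $z$ with $|z-ik|\leq C\delta$ and $|\Re z|\leq C\delta^2$.
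\end{proposition}

\begin{proof}
Write $k\ell=x_0+y$ with $x_0\in Z$ and $|y|\leq\delta$. A null field satisfies all the vertex conditions, so $\mathcal K=\ker(I-\mathcal Se^{-ix_0})$ is non-trivial. Since $\mathcal Se^{-ix_0}$ is a contraction, $\mathcal K$ reduces it. The inverse of $I-\mathcal Se^{-ix_0}$ on $\mathcal K^\perp$ is bounded uniformly in $x_0\in Z$, because the dimension of $\mathcal K$ is constant.

Let $\Pi$ be the orthogonal projection on $\mathcal K$. The Schur complement on $\mathcal K$ of the matrix in \eqref{secular} is
\[
\Pi(iy+\zeta\ell)\Pi+O(\delta^2+|\zeta|^2).
\]
As $\Pi\ell\Pi$ is positive definite on $\mathcal K$, Rouch\'e's theorem gives a zero with $|\zeta|\leq C\delta$. Pairing the Schur complement with a null vector and taking the real part gives $\Re\zeta=O(\delta^2)$.
\end{proof}

All our results will follow from the next theorem.

\begin{theorem}\label{T4}
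\begin{enumerate}[\rm(i)]
\item There is $C>0$ such that, for small $\delta>0$,
\[
\operatorname{vol}\{x\in\T^E:\kappa(x)\leq\delta\}\leq\delta^{\dd+1}|\log\delta|^C .
\]
\item The set $\{\kappa=0\}$ contains a smooth submanifold of codimension $\dd+1$.
\end{enumerate}
\end{theorem}

Changing the condition at an end translates $\kappa$ by $\pi/2$ in one variable. In the proof of Theorem~\ref{T4} we therefore take all ends to be Dirichlet.

\subsection{Admissible subgraphs}
A subgraph $H$ is a set of edges together with their endpoints. Its \emph{boundary} $\partial H$ consists of the vertices of $H$ which are damped or belong to an edge outside $H$. Its other vertices are \emph{interior}. An interior vertex of $H$ is interior in every larger subgraph.

We call $H$ \emph{admissible} if it is non-empty and every vertex of $\partial H$ has degree at least two in $H$. The support of a null field is admissible, and the values of the field vanish on its boundary.

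\begin{lemma}\label{L0}
\begin{enumerate}[\rm(i)]
\item An admissible subgraph $H$ contains a circuit, and $|\partial H|\geq\mm$.
\item A subgraph $H$ containing a circuit contains an admissible $H'$ with $|\partial H'|\leq|\partial H|$.
\item There is an admissible subgraph with $|\partial H|=\mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only ends can have degree one in $H$, so $H$ contains a circuit. Every path from this circuit to $D$ meets $\partial H$.

(ii) If a boundary vertex has degree one in $H$, delete its edge. This destroys no circuit, removes one boundary vertex, and creates at most one. Repeat this as long as possible.

(iii) By Menger's theorem, some set $B$ of $\mm$ vertices meets all paths from some circuit $C$ to $D$. Add to $C$ all edges at the vertices which can be reached from $C$ without meeting $B$. The resulting subgraph has its boundary in $B$. Now apply (ii) and (i).
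\end{proof}

\section{The volume of almost undamped modes}\label{S4}

In this section we prove Theorem~\ref{T4}(i). Set $R=1/\delta$. We write $\lesssim$ for inequalities up to a constant depending only on $(G,D)$, and $\lessapprox$ when a power of $\log R$ is also allowed.

\subsection{A product of vertex kernels}
Suppose that $\kappa(x)\leq\delta$, with minimiser $\xi^0$. The fields $\rho\xi^0+\eta$ with $R/2\leq\rho\leq R$ and $|\eta|\leq1$ fill a volume $\gtrsim R$. They satisfy
\[
R/4\leq|\xi|\leq2R,\qquad\dist(\xi_v,L_v)\leq C_0\quad\text{for all }v .
\]
We integrate over $x$ and the field. By \eqref{field}, the measure on an edge is $r_e\,dr_e\,d\theta_h\,d\theta_{h'}$. So, for given amplitudes $r=(r_e)$, the vertices decouple:
\begin{equation}\label{first}
R\operatorname{vol}\{\kappa\leq\delta\}\lesssim\int_{R/4\leq\max r_e\leq2R}\ \prod_{v}\omega_v(r)\,d\mu(r),\qquad d\mu=\prod_er_e\,dr_e .
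\end{equation}
Here $\omega_v(r)$ is the measure of the set of $(\theta_h)_{h\ni v}$ with $\dist(\xi_v,L_v)\leq C_0$. It depends only on the amplitudes of the edges at $v$.

We split the integral into $\lessapprox1$ dyadic cells. In a cell, each edge has a size $\la_e\in\{1,2,4,\dots\}$, with $\la_e/2<r_e\leq\la_e$ if $\la_e>1$, and $r_e\leq1$ if $\la_e=1$. From now on we fix a cell and restrict the $\omega_v$ to it. We must prove that
\begin{equation}\label{goal}
I:=\int\prod_v\omega_v\,d\mu\lessapprox R^{-\dd}.
\end{equation}

Choose a total order on $V$. It splits the edges at $v$ into the set $E_v^-$ of those going to earlier vertices and the set $E_v^+$ of those going to later ones. We regard $\omega_v$ as the kernel of an operator from $L^2(\mu_{E_v^-})$ to $L^2(\mu_{E_v^+})$, with norm $\|\omega_v\|$. If one of the two sets is empty, this is the $L^2$ norm of $\omega_v$.

Take the product of the first $n$ kernels and integrate over the edges joining two of these vertices. We obtain a function of the edges leaving them. Passing from $n$ to $n+1$ applies the next operator, tensored with the identity. Therefore
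\begin{equation}\label{chain}
I\leq\prod_v\|\omega_v\| .
\end{equation}

\subsection{Estimates at one vertex}
Let $\la_v=1$ if $v$ is damped, and $\la_v=\min_{e\ni v}\la_e$ otherwise. Let $\la_v^\pm$ be the largest of $\la_v$ and the $\la_e$, $e\in E_v^\pm$.

\begin{proposition}\label{P3}
\begin{enumerate}[\rm(i)]
\item For every vertex, $\|\omega_v\|\lessapprox\la_v/(\la_v^-\la_v^+)^{1/2}$.
\item Let $y$ be an undamped vertex with three edges $1,2,3$, the last of which leads to an end $z$. Then $\int\omega_y\,\omega_z\,r_3\,dr_3\lessapprox(\la_1\la_2)^{-1}$.
\end{enumerate}
\end{proposition}

The proof uses the following lemma. It is false for $n=2$, and this is where undamped vertices of degree two must be excluded.

\begin{lemma}\label{L1}
Let $n\geq3$, and let $t_1,\dots,t_n$ be independent, with $t_i$ uniform on $\{\bar t_i\leq|t|\leq2\bar t_i\}$. Set $t^*=\max\bar t_i$ and $t_*=\min\bar t_i$. For $\e,\e'\in\,]0,1]$,
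\[
\mathbb P\Bigl(\Bigl|\sum t_i\Bigr|\leq\e t^*,\ \Bigl|\sum t_i^{-1}\Bigr|\leq\frac{\e'}{t_*}\Bigr)\leq C_n\,\e\e'\log\frac2{\e\e'} .
\]
\end{lemma}

\begin{proof}
Fix the indices $i,j$ at which $|t|$ is largest and smallest, and set $\varrho=|t_i/t_j|-1$. Where $\varrho>0$, the map $(t_i,t_j)\mapsto(t_i+t_j,t_i^{-1}+t_j^{-1})$ is at most two-to-one. Its Jacobian is $\gtrsim t_*^{-2}\min(\varrho,1)$. Hence, for $\eta\leq1$ and given the other variables, the part of the event where $\varrho\geq\eta$ has probability $\lesssim\e\e'/\eta$.

Let $n\geq4$. If $\varrho\leq2\eta$, two of the other variables have moduli within a ratio $1+2\eta$, which has probability $\lesssim\eta$. So each dyadic range of $\varrho$ in $[\e\e',1]$ contributes $\lesssim\e\e'$. The same holds for the ranges $\varrho\leq\e\e'$ and $\varrho\geq1$.

Let $n=3$. If $\varrho\leq1/2$, then $|\sum t_i|\gtrsim t^*$. So either $\varrho\geq1/2$ on the event, or $\e\gtrsim1$. In the latter case the second condition alone has probability $\lesssim\e'$.
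\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
At an end we have $\omega_v\lesssim1/\la_e$, so $\|\omega_v\|\lesssim1$. Let $v$ be an inner vertex. We identify its half-edges with its edges.

\step Assume that $E_v^-$ and $E_v^+$ are both non-empty. Then
\[
\omega_v\lesssim\int_{|u|\lesssim\la_v}\int\mathbf 1\Bigl\{|u_h-u|\lesssim1\text{ for all }h,\ \Bigl|\sum p_h\Bigr|\lesssim1\Bigr\}\,d\theta\,du .
\]
We split this into $\lessapprox1$ pieces, on which $\max(|p_h|,\la_h^{1/2})$ is comparable to a fixed $P_h\lesssim\la_h$. Let $\tilde\omega$ be one piece. We use three observations.
\begin{enumerate}[(a)]
\item For fixed $u$ and $r_h$, the angle $\theta_h$ lies in a set of measure $\lesssim1/P_h$. Indeed $|\partial u_h/\partial\theta_h|=|p_h|$. If $|p_h|\lesssim\la_h^{1/2}$, we use instead that $|\sin\theta_h|\lesssim\la_h^{-1/2}$.
\item For fixed $r_h$, the variable $u$ lies in a set of measure $\lesssim\la_vP_h^2/\la_h^2$. If $\la_h\gg\la_v$, this holds because $P_h\approx\la_h$. Otherwise it follows from $\bigl||u|-r_h\bigr|\lesssim P_h^2/\la_h$.
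\item We have $r_h\,dr_h\,d\theta_h=du_h\,dp_h$. Each $u_h$ lies in an interval of length $\lesssim1$, and each $p_h$ in one of length $\lesssim P_h$. Any one flux is determined by the others up to $O(1)$.
\end{enumerate}
Apply (c) on $E_v^+$, then (a) and (b) on $E_v^-$. For any $h^\pm\in E_v^\pm$ we obtain
\begin{equation}\label{row}
\sup\int\tilde\omega\,d\mu_{E_v^+}\lesssim\frac{\la_vP_{h^-}^2}{\la_{h^-}^2}\,\frac1{P_{h^+}}\,\frac{\prod_{E_v^+}P_h}{\prod_{E_v^-}P_h}.
\end{equation}
The same holds with the signs exchanged. By Schur's test,
\[
\|\tilde\omega\|^2\lesssim\frac{\la_v^2P_{h^-}P_{h^+}}{\la_{h^-}^2\la_{h^+}^2}\lesssim\frac{\la_v^2}{\la_{h^-}\la_{h^+}} .
\]
Choosing $h^\pm$ of maximal size proves (i) in this case.

For (ii), take $E_y^-=\{1,2\}$ and $E_y^+=\{3\}$. The geometric mean of \eqref{row} for $h^-=1$ and $h^-=2$ is $\la_y/(\la_1\la_2)$. We conclude with $\omega_z\lesssim1/\la_3\leq1/\la_y$.

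\step It remains to prove that
\begin{equation}\label{HS}
\int\omega_v^2\,d\mu\lessapprox\la_v/\Lambda,\qquad\text{where }\Lambda=\max_{e\ni v}\la_e .
\end{equation}
If $v$ is damped, then $|p_h|=r_h+O(1)$. Hence
\[
\omega_v\lesssim\prod_h\la_h^{-1}\sum_\pm\mathbf 1\Bigl\{\Bigl|\sum\pm r_h\Bigr|\lesssim1\Bigr\},
\]
and \eqref{HS} follows by integrating first in the largest amplitude.

\step Let $v$ be undamped, so that its degree is at least three. The integral in \eqref{HS} involves two families of angles, which we write as $\varphi_h+\chi_h$ and $\varphi_h-\chi_h$. Set $A_h=r_h\cos\chi_h$ and $B_h=r_h\sin\chi_h$. The measure becomes a constant multiple of $dA\,dB\,d\varphi$.

Adding and subtracting the two sets of vertex conditions, we find $|\sigma|,|\tau|\lesssim\la_v$ such that
\begin{equation}\label{AB}
\begin{aligned}
&|A_h\cos\varphi_h-\sigma|\lesssim1\ \text{ for all }h,&&\Bigl|\sum A_h\sin\varphi_h\Bigr|\lesssim1,\\
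&|B_h\sin\varphi_h-\tau|\lesssim1\ \text{ for all }h,&&\Bigl|\sum B_h\cos\varphi_h\Bigr|\lesssim1 .
\end{aligned}
\end{equation}
After enlarging the constants, we may integrate over $\sigma$ and $\tau$. Moving $\varphi_h$ by $O(1/R)$ also changes only the constants, so we may assume that $|\cos\varphi_h|,|\sin\varphi_h|\geq1/R$.

Put $t_h=\tan\varphi_h$. We localise dyadically, so that $|t_h|\approx\bar t_h$, $1+|\sigma|\approx S$ and $1+|\tau|\approx S'$. With the notation of Lemma~\ref{L1}, set $T=\max(1,t^*)$ and $T'=\max(1,1/t_*)$.

Fix $\varphi$ and $\sigma$. The first line of \eqref{AB} forces $|\sum t_h|\lesssim T/S$, and confines $A$ to a volume $\lesssim T^{-1}\prod|\cos\varphi_h|^{-1}$. Likewise, the second line forces $|\sum t_h^{-1}|\lesssim T'/S'$, and confines $B$ to a volume $\lesssim T'^{-1}\prod|\sin\varphi_h|^{-1}$. Since $d\varphi/|\cos\varphi\sin\varphi|=dt/|t|$, Lemma~\ref{L1} bounds the contribution of this dyadic piece by
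\begin{equation}\label{piece}
\lessapprox\frac{SS'}{TT'}\min\Bigl(1,\frac T{St^*}\Bigr)\min\Bigl(1,\frac{T't_*}{S'}\Bigr)\leq\min\Bigl(S,\frac1{t^*}\Bigr)\min(S',t_*).
\end{equation}
This is at most $1$, which suffices if $\Lambda\lesssim\la_v$.

Let $\Lambda\gg\la_v$. By the symmetry between the two lines of \eqref{AB}, we may assume that $|B_h|\approx\Lambda$ for some $h$. Then $t_*\lesssim S'/\Lambda$. We claim that
\[
\min(S,1/t^*)\lesssim\la_v/S' .
\]
If $S'\lesssim1$, this follows from $S\lesssim\la_v$. Otherwise, an edge of size $\la_v$ has $|\sin\varphi_h|\gtrsim S'/\la_v$, so that $t^*\gtrsim S'/\la_v$. Thus \eqref{piece} is $\lessapprox\la_v/\Lambda$, and \eqref{HS} is proved.
\end{proof}

\subsection{Ordering the vertices}
Given an order, a vertex is \emph{crossed} in a subgraph $H$ if it has both an earlier and a later neighbour in $H$. We define the \emph{gain}
\[
\gamma(H)=\#\{v\in\partial H\text{ crossed in }H\}+\tfrac12\#\{v\in\partial H\text{ not crossed in }H\}.
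\]

Let $H_1\subset\dots\subset H_n$ be connected admissible subgraphs. We call this chain \emph{exceptional} if some $H_j$ consists of a cycle $C$ of length $\dd+1$ and an edge from a vertex $y\in C$ to an end, with $\partial H_j=C\setminus\{y\}$. The vertex $y$ is then undamped and has degree three. In this case we \emph{open} the graph: we delete that edge and its end, and split $y$ into two ends.

\begin{proposition}\label{P4}
There is an order on the vertices such that $\gamma(H_k)\geq\dd$ for all $k$. If the chain is exceptional, the order and the gains refer to the opened graph.
\end{proposition}

\begin{proof}
We build a growing connected subgraph $P$ with an order on its vertices. New vertices are inserted without changing the order of the old ones. Given a set of vertices of $H_i$, we say that one of them \emph{becomes interior first} if it is interior in every $H_k$, $k\geq i$, in which some vertex of the set is interior. Such a vertex always exists.

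\step Assume first that the chain is not exceptional. If $H_1$ contains an end, we start with $P$ equal to this end. Otherwise $H_1$ contains a cycle $C$. We then start with $P=\{y\}$, where $y$ is a vertex of $C$ which becomes interior first, and we apply the second or third operation below to $C$.

At each stage, let $i$ be the least index with $H_i\not\subset P$, so that $P\subset H_i$. Start at a vertex of $P$ along an edge of $H_i$ not in $P$. Walk in $H_i$ without backtracking, until reaching an end, a vertex of $P$, or a vertex already visited. There are three cases.
\begin{enumerate}[(1)]
\item The walk is a path leading to an end or to another vertex of $P$. We insert its new vertices monotonically and add the path to $P$. All new inner vertices are crossed.

\item The walk is a possibly trivial path to a vertex $y$, followed by a cycle $C$ through $y$, and we are not in case (3). All vertices of $C'=C\setminus\{y\}$ are new. Choose $t\in C'$ which becomes interior first. We insert the path and both arcs from $y$ to $t$ in increasing order, and add the walk to $P$. All new vertices except $t$ are crossed.

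\item The walk has the shape described in (2), but $|C|=\dd+1$ and $\partial H_j=C'$ for some $j$. Take the least such $j$; then $j\geq i$. We show below that $H_j$ has an edge $tz$ with $t\in C'$ and $z\notin C$. First put all vertices of $H_j$ outside $P\cup C'$ last, in any order. Then insert $t$ between $y$ and $z$, and insert both arcs from $y$ to $t$ monotonically. Set $P=H_j$. Every vertex of $C'$ is crossed in $H_j$, and all of them except $t$ are already crossed in $C$. All other vertices of $H_j$ are interior.
\end{enumerate}

\step We justify the existence of the edge $tz$ in (3). Since $G$ is simple, $\mm\geq\dd=|C|-1\geq2$. The cycle $C$ has no chord, because $\gir\geq\dd+1$.

Suppose that there is no such edge. The edges of $H_j$ outside $C$ then form a subgraph $H'$ which meets $C$ only at $y$. It is non-empty, because $y$ is interior and so has degree at least three. Moreover $\partial H'=\{y\}$. As $\mm\geq2$, Lemma~\ref{L0} shows that $H'$ is not admissible. So $y$ has a single edge $yz$ in $H'$.

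If $z$ were an inner vertex, then $H'$ without this edge would be admissible with boundary $\{z\}$. This is again impossible. Hence $z$ is an end and the chain is exceptional, a contradiction.

\step Let $C$ be a cycle used in (2) or (3). We claim that
\begin{equation}\label{protect}
C\subset H_k\ \text{ and }\ C'\subset\partial H_k\quad\Longrightarrow\quad\gamma(H_k)\geq\dd .
\end{equation}
Indeed, $C'$ contributes at least $|C|-\frac32\geq\dd-\frac12$. This is enough if $|C|>\dd+1$, or if $H_k$ has another boundary vertex. Otherwise $C$ was treated by (3) with $j\leq k$, and all $\dd$ vertices of $C'$ are crossed in $H_k$.

Now fix $k$. If $i\leq k\leq j$ for some operation (3), then \eqref{protect} applies, because vertices of $\partial H_j$ cannot be interior in $H_k$.

Otherwise $P=H_k$ at some stage. If all boundary vertices of $H_k$ are crossed, then $\gamma(H_k)=|\partial H_k|\geq\mm\geq\dd$. If not, an uncrossed boundary vertex must be the vertex $t$ of an operation (2), or the starting vertex $y$. This vertex was chosen to become interior first. So the corresponding set $C'$ lies in $\partial H_k$, and \eqref{protect} applies again.

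\step Finally, let the chain be exceptional, with $H_j$, $C$ and $y$ as in the definition. Opening the graph turns $C$ into a path, which we order monotonically. For $k\leq j$, the subgraph $H_k$ contains a circuit, and hence contains $C$. The $\dd$ vertices of $C\setminus\{y\}$ are crossed boundary vertices, so $\gamma(H_k)\geq\dd$.

We continue the construction from $P=H_j$. No later walk meets $y$, since all its edges lie in $H_j$. The arguments above apply unchanged. In particular the edge $tz$ in (3) exists, because no later member of the chain can have the exceptional shape.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}(i)}
We may assume that $I>0$. Fix a large constant $K$. Call $\la\in[K,R/K]$ \emph{good} if no $\la_e$ lies in $[\la/K,K\la]$. The good levels have measure $\log R-O(1)$ for $d\la/\la$. For such $\la$, let $H(\la)$ be the component of $\{e:\la_e>\la\}$ containing a fixed edge of maximal size.

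This subgraph is admissible. Indeed, at a vertex $v\in\partial H(\la)$ we have $\la_v<\la/K$ or $\la_v=1$. So all values $u_h$ at $v$ are $O(\la/K)$ on the support of $\omega_v$. An edge of $H(\la)$ at $v$ therefore carries a flux $\gtrsim K\la$, which can only be balanced by a second edge of $H(\la)$.

We choose the order given by Proposition~\ref{P4} for the chain $H(\la)$. If the chain is exceptional, we first integrate over the deleted edge. By Proposition~\ref{P3}(ii), this bounds the two kernels involved by the product of the kernels $1/\la_1$ and $1/\la_2$ of the two new ends.

If $v\in\partial H(\la)$ has an earlier neighbour in $H(\la)$, then $\la_v\leq\la<\la_v^-$. If it has a later one, then $\la_v\leq\la<\la_v^+$. Consequently
\[
\sum_v\frac12\Bigl(\log\frac{\la_v^-}{\la_v}+\log\frac{\la_v^+}{\la_v}\Bigr)\geq\int_{\text{good}}\gamma(H(\la))\,\frac{d\la}\la\geq\dd\log R-O(1).
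\]
With \eqref{chain} and Proposition~\ref{P3}(i), this gives \eqref{goal}. The result now follows from \eqref{first}.\qed

\section{Construction of undamped modes}\label{S5}

In this section we prove Theorem~\ref{T4}(ii). Suppose first that $\dd=\gir-1$, and set $x_e=0$ on a shortest circuit. A unit flux along this circuit, with all values equal to zero, is a null field. These $\dd+1$ equations define the required submanifold.

From now on $\dd=\mm\leq\gir-2$. Among the admissible subgraphs with $|\partial H|=\mm$, choose $H$ with the fewest edges. It is connected.

\step Consider the subgraph of $H$ induced on $\partial H$ and on the ends joined to $\partial H$ in $H$. We call its components \emph{clusters}. Since $\mm\leq\gir-2$, each cluster is a tree with at most one end. The components of the subgraph induced on the remaining vertices of $H$ are called \emph{islands}. There is at least one island, because $H$ contains a circuit.

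Contracting the clusters and the islands gives a connected bipartite multigraph $\bar H$. A vertex of $\bar H$ is \emph{free} if it contains an end or a cycle. Non-free clusters have degree at least two in $\bar H$, and non-free islands have degree at least three. If $p$ is the number of non-free clusters, then the clusters contain $\mm-p$ edges in total.

Both sides of a bridge of $\bar H$ contain a free vertex. Otherwise, by the degree bounds, a side without free vertices would contain a cycle. The corresponding subgraph of $H$ has at most $\mm$ boundary vertices: if the bridge creates a new one, then its other endpoint belongs to $\partial H$ and is lost. By Lemma~\ref{L0}, this contradicts the minimality of $H$.

\step Give each edge of $\bar H$ a sign $\varsigma_e$, and form a matrix $\mathcal N$ with one row for each vertex of $\bar H$. The column of an edge $e$ has entry $1$ at its island and $-\varsigma_e$ at its cluster. Each free vertex contributes a further column, with a single entry $1$. A matrix of this kind has full row rank if every component of the graph has such a further column, or a cycle on which the product of the signs is negative.

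We claim that the signs can be chosen so that $\mathcal N$ has full row rank after deleting any one column. If there are at least two free vertices, all signs may be positive. If there is exactly one, then $\bar H$ has no bridge, and we make exactly one edge negative.

Suppose that there is no free vertex. Then $\bar H$ has no bridge, and its cycle space over $\mathbb F_2$ has dimension $\beta\geq2$. It is not a theta graph, that is, a union of three internally disjoint paths with the same endpoints. Indeed, the islands would then be single vertices, located at the branch points. Every cycle has at least $\mm+2$ vertices, so both branch points would be islands. Each path would contain a cluster, and two of the paths would form a cycle with at most $\mm+1$ vertices, which is impossible.

A choice of signs defines a linear form on the cycle space, and every linear form arises in this way. We need one which is neither zero nor the coordinate form of an edge, since it is then non-zero on some cycle avoiding any given edge. After suppressing the vertices of degree two, we see that there are at most $3\beta-3$ distinct coordinate forms. This leaves a choice for $\beta\geq3$, because $2^\beta>3\beta-2$. For $\beta=2$ the graph is a figure eight, which has only two coordinate forms. The claim is proved.

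\step By the claim, the kernel of $\mathcal N$ contains a vector $(j,z)$ with no zero entry. Here $j$ is indexed by the edges of $\bar H$ and $z$ by its free vertices; we set $z=0$ at the other vertices. By the implicit function theorem, for small $\e>0$ there is a nearby solution of
\begin{equation}\label{balance}
\begin{aligned}
&\sum_{e\ni a}j_e+z_a=0&&\text{for each island }a,\\
&-\sum_{e\ni b}\varsigma_ej_e\sqrt{1+\e^2/j_e^2}+z_b=0&&\text{for each cluster }b .
\end{aligned}
\end{equation}
The differential of these equations in $(j,z)$ is onto at this solution.

We turn this solution into a null field, with value $\e$ at the inner vertices of the islands and value $0$ on the clusters. Set $x_e=0$ on the edges of the clusters, and on a spanning tree of the inner vertices of each island.

On an edge $e$ of $\bar H$, prescribe the flux $j_e$ on the island side, and the flux appearing in \eqref{balance} on the cluster side. By \eqref{field} this determines $x_e$, with $\sin x_e\neq0$ and $j_e=-\e\cot x_e$.

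Each remaining edge of a free island contributes a total flux $2\e\tan(x_e/2)$, or $-\e\cot x_e$ if it leads to an end. We set $x_e=\pi/2$ on all these edges but one. We choose the last phase so that the contributions add up to $z_a$. Since $z_a$ stays away from zero as $\e\to0$, we have $\sin x_e\neq0$ on this edge too.

The fluxes on the trees are now determined by \eqref{balance}. Extending by zero, we obtain a null field at a point $x^0$, whose phases outside $H$ are arbitrary.

\step Keep $x_e=0$ on the $\mm-p$ edges of the clusters, and let the other phases vary. Null fields supported in $H$ and with zero values on the clusters correspond to the non-zero solutions of a linear system $\mathcal A(x)\xi=0$. The unknowns are the values at the inner vertices of the islands, and one flux for each edge of $H$ outside the clusters. The equations are:
\begin{itemize}
\item one equation for each such edge, matching the value at its other endpoint;
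\item the flux balance at each inner vertex of an island;
\item the total flux balance at each non-free cluster.
\end{itemize}
So there are $p$ more equations than unknowns.

Near $x^0$, and as long as the spanning trees keep $x_e=0$, all fluxes can be eliminated. What remains is the total balance at each island and each non-free cluster, with one unknown value for each island. The differential of these balances with respect to the phases is onto, by the corresponding property of \eqref{balance}. Hence $(x,\xi)\mapsto\mathcal A(x)\xi$ is a submersion at our solution.

The kernel of $\mathcal A(x^0)$ is one-dimensional. Otherwise it would contain a non-zero element with value zero on some island. The support of this null field would be an admissible proper subgraph of $H$ with boundary contained in $\partial H$, contradicting minimality.

The nearby solutions with normalised $\xi$ thus form a manifold, and the projection to $x$ is an immersion on it. Its image has codimension $p+1$ in the slice where the cluster phases vanish. Its codimension in $\T^E$ is therefore $(\mm-p)+(p+1)=\dd+1$.\qed

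\section{Spectrum of the wave operator}\label{S6}

We shrink the manifold of Theorem~\ref{T4}(ii) near a point where $\dim\ker(I-\mathcal Se^{-ix})$ is minimal. This gives a compact piece $Z$ to which Proposition~\ref{P2} applies. We may assume that $Z$ is the graph $x_J=\Psi(x_{E\setminus J})$ of a function on a closed box, where $J\subset E$ and $|J|=\dd+1$.

Let $Z_\delta$ be the open set of points above the interior of this box such that $|x_e-\Psi_e(x_{E\setminus J})|<2\pi\delta$ for all $e\in J$. Its volume is a constant multiple of $\delta^{\dd+1}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
By the Kronecker--Weyl theorem, the line $k\mapsto k\ell$ is equidistributed in $\T^E$.

Let $\delta=\sqrt\e$, and let $z$ be an eigenvalue with $\Re z\geq-\e$. Proposition~\ref{P1} gives $\kappa(\ell\Im z)\leq C\delta$. Since $\kappa$ is Lipschitz, we have $\kappa(k\ell)\leq C\delta$ whenever $|k-\Im z|\leq\delta$. Each $k$ arises in this way from a bounded number of eigenvalues. Therefore
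\[
\delta\,N(K,\e)\leq C\bigl|\{k:|k|\leq K+1,\ \kappa(k\ell)\leq C\delta\}\bigr| .
\]
The upper bound follows from equidistribution and Theorem~\ref{T4}(i).

For the lower bound, take $\delta=c\sqrt\e$ with $c$ small. By Proposition~\ref{P2}, every $k\geq1$ with $k\ell\in Z_\delta$ is within $C\delta$ of the imaginary part of an eigenvalue with $\Re z\geq-\e$. These $k$ have density $\gtrsim\delta^{\dd+1}$, so the eigenvalues have lower density $\gtrsim\delta^{\dd}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $Q$ be a compact cube of side $\rho$ in $]0,\infty[^E$, with the uniform probability measure.

\step Fix $K_0>0$ and let $K\geq K_0$. If $\kappa(k\ell)\leq\delta$ for some $k\in[K,2K]$, then $\kappa(k'\ell)\leq C\delta$ for $k'$ in an interval of length $\delta$. By Fubini's theorem and Theorem~\ref{T4}(i),
\[
\mathbb P\bigl(\kappa(k\ell)\leq\delta\text{ for some }k\in[K,2K]\bigr)\leq C_{Q,K_0}\,K\delta^{\dd}|\log\delta|^C .
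\]
Letting $\delta\to0$, we see that almost surely $\kappa(k\ell)>0$ for all $k\neq0$. Next take $K=2^n$ and $\delta^{\dd}=K^{-1}(\log K)^{-C-2}$. The Borel--Cantelli lemma shows that almost surely
\[
\kappa(k\ell)\geq c\,|k|^{-1/\dd}(\log|k|)^{-C'}\qquad\text{for }|k|\geq2 .
\]
Since $\Wc$ has a compact inverse, Proposition~\ref{P1} gives (i).

\step For (ii), define $\delta$ by $K\delta^{\dd}=(\log K)^2$, and set
\[
X(\ell)=\int_K^{2K}\mathbf 1_{Z_\delta}(k\ell)\,dk .
\]
In the rest of the proof the implicit constants are independent of $Q$, provided that $K$ is large in terms of $Q$. We have $\mathbb EX\gtrsim K\delta^{\dd+1}$.

To bound the second moment, put $M=\rho K$, write $\|\cdot\|$ for the distance to $\mathbb Z$, and let
\[
\nu(\varrho)=\#\{a\in\mathbb Z:\ |a|\leq M,\ \|a\varrho\|\leq6\delta\}.
\]
Fix $k,k'\in[K,2K]$ and the lengths outside $J$. For $e\in J$, the condition $k\ell\in Z_\delta$ confines $\ell_e$ to intervals of length $O(\delta/K)$, indexed by at most $M$ consecutive integers $a$. The condition $k'\ell\in Z_\delta$ then forces $ak'/k$ to lie within $3\delta$ of a fixed point modulo $1$. This leaves at most $\nu(k'/k)$ intervals. The lengths in $J$ are independent, so
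\begin{equation}\label{second}
\mathbb EX^2\lesssim K^2\Bigl(\frac\delta M\Bigr)^{\dd+1}\int_{1/2}^2\nu(\varrho)^{\dd+1}\,d\varrho .
\end{equation}

By Dirichlet's theorem, $\varrho=b/q+\vartheta$ with $b,q$ coprime, $q\leq2M$ and $|\vartheta|\leq1/(2qM)$. If $q\geq1/(12\delta)$, each block of $q$ consecutive integers contributes $O(q\delta)$ to $\nu$, so $\nu\lesssim M\delta$. If $q<1/(12\delta)$, only multiples of $q$ contribute, and
\[
\nu\lesssim1+q^{-1}\min(M,\delta/|\vartheta|).
\]
We integrate in $\vartheta$, then sum over the $O(q)$ values of $b$ and over $q$. This gives
\[
\int_{1/2}^2\nu^{\dd+1}\lesssim1+(M\delta)^{\dd+1}+M^{\dd}\delta|\log\delta|\lesssim(M\delta)^{\dd+1},
\]
where we used $M\delta^{\dd}=\rho(\log K)^2$.

Thus \eqref{second} yields $\mathbb EX^2\lesssim(\mathbb EX)^2$. By the Cauchy--Schwarz inequality, $\mathbb P(X>0)\geq c>0$. So the set of $\ell$ for which $X>0$ for infinitely many $K=2^n$ has relative measure at least $c$ in every cube. By Lebesgue's density theorem it has full measure. For such $\ell$, Proposition~\ref{P2} provides the eigenvalues in (ii).
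\end{proof}

\section{Damped wave equation}\label{S7}

We use the following theorem of Batty and Duyckaerts \cite{BD}. Let $A$ generate a bounded semigroup and have no spectrum on $i\R$. Assume that $\|(A-ik)^{-1}\|\leq m(|k|)$, with $m$ continuous and increasing. Then, for large $t$,
\[
\|e^{tA}A^{-1}\|\leq\frac C{m_{\log}^{-1}(t/C)},\qquad m_{\log}(s)=m(s)\bigl(\log(1+m(s))+\log(1+s)\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{T3}]
We have $\mathcal E(t)=\|e^{t\Wc}\Wc^{-1}\|^2$. The upper bound follows from Theorem~\ref{T2}(i) and the result just quoted.

For the lower bound, let $z_n$ be the eigenvalues of Theorem~\ref{T2}(ii), and set $t_n=\bigl(|z_n|/(\log|z_n|)^2\bigr)^{2/\dd}$. Testing on an eigenvector gives
\[
\mathcal E(t_n)\geq\frac{e^{2t_n\Re z_n}}{|z_n|^2}\geq c\,t_n^{-\dd}(\log t_n)^{-4}.\qedhere
\]
\end{proof}

\section{Relationship with scattering on non-compact graphs}\label{S8}

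Attach $n_v\geq1$ half-lines to each vertex $v\in D$, and consider the self-adjoint Laplacian with Kirchhoff conditions on the resulting non-compact graph. A number $k\neq0$ is a resonance if $u''+k^2u=0$ has a non-zero solution which satisfies the vertex conditions and equals $u(v)e^{iks}$ on the half-lines at $v$.

These half-lines contribute $ikn_vu(v)$ to the sum of the derivatives at $v$. So $k$ is a resonance if and only if $z=-ik$ is an eigenvalue of $\Wc$ for the couplings $\alpha_v=-n_v$.

Theorem~\ref{T1} therefore applies. For rationally independent lengths, the resonances with $-\e\leq\Im k\leq0$ have lower and upper densities between $C^{-1}\e^{\dd/2}$ and $\e^{\dd/2}|\log\e|^C$. Up to the logarithm, this establishes a power law of the kind predicted in \cite{GSS}, and shows that the lower bound of \cite{CT} has the right exponent. Formula \eqref{d} gives its value. The girth determines the exponent when every circuit is well connected to the half-lines, and otherwise it is determined by the smallest set of vertices separating a circuit from them.

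\end{document}
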